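# An integral Luttinger surgery formula for links of Lagrangian tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerig associated to a Lagrangian torus in a minimal symplectic 4-manifold a class in $ECH_0(T^3)$, defined by counting holomorphic curves in the complement. He computed it modulo 2 in terms of sums of Gromov invariants of Luttinger surgeries. We prove his formula over $\mathbb Z$, without minimality, and for links of tori. This follows from a stronger formula that expresses every individual Gromov invariant of every Luttinger surgery through curves in the complement. The proof of these formulas uses no gauge theory.

## 1. Introduction

Let $(X,\omega)$ be a closed connected symplectic 4-manifold. Let $L=L_1\sqcup\dots\sqcup L_\ell$ be a union of disjoint Lagrangian tori, each identified with $T^2=\mathbb R^2/\mathbb Z^2$. Let $W$ be the complement of a Weinstein neighborhood of $L$. Its boundary $Y=\bigsqcup Y_i$ is a union of standard contact 3-tori $(T^3,\xi_0)$.

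For $\gamma=(\gamma_i)\in(\mathbb Z^2)^\ell$, let $X_\gamma$ be the result of Luttinger surgery along the classes $\gamma_i\in H_1(L_i)$. A class $B\in H_2(X_\gamma)$ restricts to a class $A\in H_2(W,Y)$, and we write $B\mapsto A$. Let $Gr_{X_\gamma}(B)\in\mathbb Z$ be Taubes' Gromov invariant [T1], and put
$$Gr_{X_\gamma}(A)=\sum_{B\mapsto A}Gr_{X_\gamma}(B).$$

### Previous results

Morgan, Mrowka and Szabó [MMS] proved that the corresponding sums of Seiberg–Witten invariants are affine functions of each $\gamma_i$. Gauge-theoretic formulas that separate the terms of these sums are due to Taubes [T3] and Kronheimer–Mrowka [KM]. None of these results counts holomorphic curves in $W$.

To my knowledge, the best result on those curves is the following.

**Theorem (Gerig [G1]).** *Suppose that $X$ is minimal, $\ell=1$ and $\partial A=0$. Counting curves of class $A$ in the completion of $W$ defines a class $Gr_L(A)\in ECH_0(T^3,\xi_0,0;\mathbb Z/2)\cong(\mathbb Z/2)^3$. Modulo 2,*
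$$Gr_L(A)=\big(Gr_{X_{(1,0)}}(A)-Gr_X(A),\ \ Gr_{X_{(0,1)}}(A)-Gr_X(A),\ \ Gr_X(A)\big).\tag{1}$$

The proof passes through Seiberg–Witten theory. Gerig notes that the construction extends to links, and states the expectation that his arguments work over $\mathbb Z$ [G1, Remark 1.1].

### New results

We use multiplicative notation in group rings. In $H_2(T^2\times S^1)$, let $t$ be the class of $T^2$ and let $r_v$ be the class $v\times[S^1]$, for $v\in\mathbb Z^2$. A superscript $(i)$ denotes the image under the inclusion $Y_i\subset W$, and $t_i=t^{(i)}$. Let $j_\gamma$ be induced by $W\subset X_\gamma$. For $n\in\mathbb Z$, put
$$[n]_t=\frac{1-t^n}{1-t}\in\mathbb Z[t^{\pm1}].$$

Let $\mathcal P$ contain one vector from each pair $\pm v$ of primitive vectors. After perturbation, $T^3$ has a hyperbolic Reeb orbit $h_v$ in each primitive class $v$ below an action cutoff. Put $h(v)=h_vh_{-v}$ and $h(0)=\varnothing$.

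For $\mathbf v\in(\mathcal P\cup\{0\})^\ell$, Section 4 defines a signed count
$$n_{\mathbf v}(A)\in\mathbb Z[H_2(W)]$$
of curves of class $A$ that are asymptotic to $h(v_i)$ in $Y_i$. Only finitely many of these counts are nonzero. Let $\bar n_{\mathbf v}(A)\in\mathbb Z$ be the sum of the coefficients of $n_{\mathbf v}(A)$.

**Theorem A.** *Let $X$ be any closed symplectic 4-manifold, minimal or not, and suppose $\partial A=0$. For any generic data as in Section 2 and every $\gamma$,*
$$\sum_{B\mapsto A}Gr_{X_\gamma}(B)\,e^B=j_\gamma\Big(\sum_{\mathbf v}n_{\mathbf v}(A)\prod_{i:\,v_i\ne0}\big([\det(v_i,\gamma_i)]_{t_i}+\kappa^{(i)}_{v_i}\big)\Big)\tag{2}$$
*in $\mathbb Z[H_2(X_\gamma)]$. The constants $\kappa_v\in\mathbb Z[H_2(T^3)]$ depend only on choices made on $\mathbb R\times T^3$, and not on $\gamma$. If $\partial A\neq0$, the left side is zero.*

For one torus, summing coefficients gives the integer identity
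$$Gr_{X_\gamma}(A)-Gr_X(A)=\sum_{v\in\mathcal P}\bar n_v(A)\det(v,\gamma).\tag{3}$$

Let $\mathrm{Aff}\cong\mathbb Z^3$ be the group of affine functions $\mathbb Z^2\to\mathbb Z$. We compute $ECH(T^3)$ with the contact data of Hutchings–Sullivan [HS]. As in [G1], we give it coordinates by pairing with the fillings of $T^3$.

**Theorem B.** *Counting cylinders in the Luttinger fillings gives an isomorphism $\Phi:ECH_0(T^3,\xi_0,0;\mathbb Z)\to\mathrm{Aff}$. For any $X$, $L$ and $A$ with $\partial A=0$, the chain $\sum_{\mathbf v}\bar n_{\mathbf v}(A)\,h(v_1)\otimes\dots\otimes h(v_\ell)$ defines a class*
$$Gr_L(A)\in ECH_0(T^3,\xi_0,0;\mathbb Z)^{\otimes\ell},$$
*and $\Phi^{\otimes\ell}Gr_L(A)$ is the function $\gamma\mapsto Gr_{X_\gamma}(A)$. In these coordinates the class is independent of all choices and is invariant under deformations of $(\omega,L)$. In particular, (1) holds over $\mathbb Z$ and without minimality.*

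There is also a twisted invariant. Put $g(0)=1-t$ and $g(v)=1-r_v+(1-t)\kappa_v$, and define
$$\mathcal G_L(A)=\sum_{\mathbf v}n_{\mathbf v}(A)\prod_i g(v_i)^{(i)}\in\mathbb Z[H_2(W)].$$

**Theorem C.** *For every $\gamma$,*
$$j_\gamma\mathcal G_L(A)=\prod_i(1-j_\gamma t_i)\cdot\sum_{B\mapsto A}Gr_{X_\gamma}(B)e^B.$$
*If each $t_i$ has infinite order in $H_2(W)$, then the image of $\mathcal G_L(A)$ in $\mathbb Z[H_2(W)/\mathrm{torsion}]$ is independent of all choices and is invariant under deformations of $(\omega,L)$.*

The hypothesis holds if each $L_i$ is rationally essential. It also holds for a null-homologous torus in a simply connected manifold whose Lagrangian and null-homologous framings differ, as in [FS]. I do not prove invariance of $\mathcal G_L$ when some $t_i$ is torsion. Theorems A and B need no such hypothesis.

Where Taubes' $SW=Gr$ theorem applies, consequences that mention only closed manifolds, such as affineness in $\gamma$, also follow from the gauge-theoretic results above. What is new is the exact identification with curves in $W$, including signs, homology classes and non-minimal manifolds.

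The proof stretches the neck along $Y$. The main difficulty is that repeated cylinders on the two sides can glue to new embedded tori. We compute Taubes' weights of these tori and show that all terms with a repeated Reeb orbit cancel. The expectation that repeated hyperbolic orbits cancel by signs comes from symplectic field theory and from the motivation for ECH [EGH, H2].

## 2. Setup and standard results

### Surgery

Use coordinates $(q,p)$ on $T^*T^2$. Write $p=|p|u$, where $u=(\cos\theta,\sin\theta)$, and put $u^\perp=du/d\theta$. Let $\lambda_0=u\cdot dq$. Rescale $\omega$ so that the $L_i$ have disjoint Weinstein neighborhoods $\{|p|<2\}$.

For $\gamma\in\mathbb Z^2$, define on $\{p\neq0\}$
$$\psi_\gamma(q,p)=\Big(q+\tfrac1{2\pi}\big(\theta\gamma+\langle\gamma,u\rangle u^\perp\big),\ p\Big).$$
The $\theta$-derivative of the shift is $\frac1\pi\langle\gamma,u^\perp\rangle u^\perp$. It is orthogonal to $p$, so $\psi_\gamma$ preserves $p\cdot dq$. The manifold $X_\gamma$ is obtained by gluing copies of $\{|p|<2\}$ to $X\setminus L$ by the maps $\psi_{\gamma_i}$. Its deformation class does not depend on the choices [ADK]. For $\gamma=(r,s)$, the gluing map is isotopic to Gerig's $f_{1,r,s}$.

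Take $Y_i=\{|p|=f(q,\theta)\}$, with contact form $\lambda=f\lambda_0$. Then $X_\gamma=W\cup\bigsqcup N_{\gamma_i}$, where each $N_{\gamma_i}\cong T^2\times D^2$ is an exact filling. Hats denote cylindrical completions.

For a single filling, we also write $j_\gamma$ for the map induced by $T^3\subset N_\gamma$. It is injective on $H_1(T^2)$, and
$$j_\gamma t=t,\qquad j_\gamma r_v=t^{\det(v,\gamma)}.\tag{4}$$

Let $\tau$ be the trivialization of $\xi_0$ given by $\partial_\theta$. The vertical Lagrangian distribution extends it to a trivialization of $\det_{\mathbb C}T(T^*T^2)$. Moreover $\psi_\gamma$ preserves the homotopy class of $\tau$, since it changes $\partial_\theta$ by a multiple of $u^\perp\cdot\partial_q$. Hence the relative Chern number $c_\tau$ vanishes in $\mathbb R\times T^3$ and in every $N_\gamma$.

### Orbits and indices

Fix $A\in H_2(W,Y)\cong H_2(X,L)$ and a generic $\Lambda>\max(8,4\omega(A))$. By Stokes' theorem, the ends of a holomorphic current of class $A$ in $\widehat W$ have total action at most $\omega(A)$.

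Let $\lambda=f\lambda_0$ be nondegenerate, with $f$ close to 1, and with these properties:

* Every orbit of action less than $\Lambda$ covers one of two embedded orbits $e_v,h_v$, for some primitive $v$. These lie in the torus $\{u=v/|v|\}$ and are parallel to $v$. Both are present when $|v|<\Lambda/2$, and $h_v$ has the smaller action.
* Below action $\Lambda$, covers of $e_v$ have $CZ_\tau=1$ and covers of $h_v$ have $CZ_\tau=0$.

The Morse–Bott perturbations used in [HS] and [G1] have these properties.

For a null-homologous orbit set $\alpha$ in $T^3$, let $P_\alpha$ be the convex polygon whose edge vectors are the classes of its orbits, with multiplicity. Let $e(\alpha)$ be its total elliptic multiplicity. Put
$$|\alpha|=2\operatorname{Area}(P_\alpha)+e(\alpha)\ge0.$$
On $Y$, add these numbers over the components.

By [HS], a current from $\alpha$ to $\beta$ in the symplectization has ECH index $I=|\alpha|-|\beta|$. Every relative class in $N_\gamma$ with boundary $\alpha$ comes from $T^3$, so it has $I=|\alpha|$. Note that
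$$|\alpha|=0\iff\alpha=h_v^kh_{-v}^k\ \text{ on each component, for some }v\text{ and }k\ge0.\tag{5}$$

If $\partial A=0$, then $A$ lifts to $\tilde A\in H_2(W)$. The number $2d=\tilde A^2+c_1(\tilde A)$ is independent of the lift. It equals $B^2+c_1(B)$ whenever $B\mapsto A$. If $d<0$, all counts are zero by convention. Otherwise fix a set $z$ of $d$ points in the interior of $W$. By additivity, a current $\mathcal C$ of class $A$ in $\widehat W$ with orbit set $\alpha$ has
$$I(\mathcal C)=2d-|\alpha|.\tag{6}$$

Choose a generic admissible almost complex structure $J$ on $\mathbb R\times T^3$, and generic extensions to $\widehat W$ and to each $\widehat N_\gamma$. Somewhere injective curves are then regular, also with point constraints. Unbranched covers of closed simple curves in $\widehat W$ are regular as well [W2, Theorem B].

### Standard results

**(F1) Index inequalities** [H1, Theorems 4.15 and 5.1; H2, §3]. A somewhere injective curve satisfies $\operatorname{ind}\le I$. If equality holds, it is embedded and its ends at positive hyperbolic orbits are simply covered. Distinct irreducible somewhere injective curves satisfy
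$$I(C+C')\ge I(C)+I(C')+2\,\#(C\cap C').$$
In a symplectization with generic $J$, every current has $I\ge0$, with equality only for unions of trivial cylinders. If $I=1$, the current consists of trivial cylinders and one embedded curve of index one.

**(F2) Counting zeros** [HWZ; W1, §2]. Let $D$ be a real Cauchy–Riemann operator on a line bundle over a cylinder. Suppose its ends are nondegenerate, and that $n_0$ of them have even Conley–Zehnder index.

* If $\operatorname{ind}D+n_0<2$, then $D$ is injective.
* If $\operatorname{ind}D+n_0=2$, each nonzero kernel element is nowhere zero and has extremal winding at both ends. At an even end, the decaying eigenfunctions of extremal winding span a line. So if $n_0\geq1$, the leading coefficient at that end embeds $\ker D$ in $\mathbb R$.

A nontrivial cylinder in a symplectization with $\operatorname{ind}+n_0=2$ is immersed and nowhere tangent to the $\mathbb R$-direction $\partial_s$. An immersed curve is regular exactly when its normal operator is surjective.

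**(F3) Compactness, gluing and signs.** We use SFT compactness [BEHWZ] and the usual gluing theorem for regular curves. (See [EGH], and [P, §5] for the analysis at the necks.)

Specifically, let $b$ be a two-level building without nodes whose components are regular and rigid after imposing the point constraints. For every large neck length there is exactly one constrained curve near $b$. It is regular and has the same automorphism group as $b$. The analogous statement describes the ends of regular one-dimensional moduli spaces.

We use the coherent orientations of [BM, Theorems 1 and 2], which give closed curves their standard signs. With compatible orderings of the ends, the sign of a glued curve is the product of the signs of its levels. Interchanging two positive hyperbolic ends in the ordering of one level reverses the sign of that level.

**(F4) Taubes' invariant** [T1; IP1, §2]. For a generic almost complex structure, $Gr(B)$ counts collections $\{(C_j,m_j)\}$ of disjoint embedded connected curves of total class $B$ through $z$. Here $m_j=1$ unless $C_j$ is a torus of square zero. The weight of a collection is a product over its components.

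A component that is not a square-zero torus contributes its sign $\epsilon$. For a square-zero torus $T$ with normal operator $D$, let $k$ be the number of nonzero $\iota\in H^1(T;\mathbb Z/2)$ for which the twisted operator $D_\iota$ has negative sign. Signs are defined by spectral flow to a complex-linear operator. The weight of $(T,m)$ is the coefficient of $x^m$ in $F_k(x)^{\epsilon(T)}$, where
$$F_0=\frac1{1-x},\quad F_1=1+x,\quad F_2=\frac{1+x}{1+x^2},\quad F_3=\frac{(1+x)(1-x^2)}{1+x^2}.$$
The result is a deformation invariant of any closed symplectic 4-manifold.

## 3. Cylinders in the fillings

Let $v\in\mathcal P$ with $|v|<\Lambda/4$, and let $\gamma\in\mathbb Z^2$. Let $\mathcal N_\gamma(v)$ be the set of cylinders in $\widehat N_\gamma$ with positive ends at $h_v$ and $h_{-v}$. They have index zero.

**Proposition 1.** *The set $\mathcal N_\gamma(v)$ is finite. There are a 2-chain $Z_v$ in $T^3$ bounding $h_v+h_{-v}$, an ordering of these two orbits, and $\kappa_v\in\mathbb Z[H_2(T^3)]$, all independent of $\gamma$, such that*
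$$c_\gamma(v):=\sum_{D\in\mathcal N_\gamma(v)}\epsilon(D)\,e^{[D]-Z_v}=[\det(v,\gamma)]_t+j_\gamma\kappa_v.$$

*Proof.* Every curve in this proof is a cylinder with ends in the primitive classes $\pm v$, so it is somewhere injective. All cobordisms used are exact, and no orbit below the action cutoff is null-homologous in them. Thus there are no spheres or planes, and a limit of such cylinders is a chain of such cylinders.

The following holds in $\mathbb R\times T^3$.

$(*)$ *No nontrivial cylinder has all its positive ends in $\{h_v,h_{-v}\}$.*

Indeed, a cylinder with a negative end is excluded by action. A cylinder with two positive ends has index zero and is excluded by genericity. So elements of $\mathcal N_\gamma(v)$ cannot break, and this set is finite.

*Step 1: a symmetric model.* Let $\theta_v$ be the direction of $v$, and put $\phi=\det(v,q)\in\mathbb R/\mathbb Z$. Let $\beta$ be a narrow cutoff function equal to 1 near 0. For small $\delta>0$ set
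$$\lambda_v=f_v\lambda_0,\qquad f_v=1+\delta\big(\beta(\theta-\theta_v)-\beta(\theta-\theta_v-\pi)\big)\sin2\pi\phi.$$
This perturbs only the two Morse–Bott families in the classes $\pm v$. Let $J_v$ be the admissible structure with $J_v\partial_\theta=u^\perp\cdot\partial_q$. Both $\lambda_v$ and $J_v$ are invariant under the circle action generated by $K=v\cdot\partial_q$.

Let $C$ be a nontrivial $J_v$-holomorphic cylinder with ends in the classes $\pm v$ and at least one hyperbolic end. By action, either it runs from $e_{\pm v}$ to $h_{\pm v}$ or it has two positive ends. In each case $\operatorname{ind}+n_0=2$. By (F2), its normal kernel is spanned by $\partial_s$. In particular, $C$ is regular if its index is one.

The field $K$ also gives a kernel element, so $K-c\,\partial_s$ is tangent to $C$ for some constant $c$. The time-one flow of this field is translation by $-c$. As $C$ is nontrivial, $c=0$. Hence $C$ is circle invariant.

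Invariant cylinders modulo translation correspond to flow lines between zeros of the vector field induced by $J_vK$ on the torus $T^3/S^1$. This torus has coordinates $(\phi,\theta)$. Put
$$\mu=\lambda_v(K)=|v|f_v\cos(\theta-\theta_v),$$
and let $K_\xi$ be the projection of $K$ to $\xi_0$ along the Reeb field. Since $d\mu=-\iota_Kd\lambda_v$, we have $d\mu(J_vK)=-|K_\xi|^2$. Thus $\mu$ decreases along nonconstant flow lines. Near a critical point, $\xi_0$ projects isomorphically to the quotient, and the field is a negative gradient of $\mu$.

For small $\delta$, the function $\mu$ has exactly four critical points:

| orbit | $(\phi,\theta)$ | type |
|---|---|---|
| $e_v$ | $(1/4,\ \theta_v)$ | maximum |
| $h_v$ | $(-1/4,\ \theta_v)$ | saddle |
| $h_{-v}$ | $(1/4,\ \theta_v+\pi)$ | saddle |
| $e_{-v}$ | $(-1/4,\ \theta_v+\pi)$ | minimum |

We have $K_\xi\in\ker d\mu$. On the circle $\{\theta=\theta_v\}$ this makes $K_\xi$ a multiple of $\partial_\theta$. On the circle $\{\phi=1/4\}$ it makes $K_\xi$ a multiple of $u^\perp\cdot\partial_q$. Hence both circles are invariant under the flow. A saddle has exactly two incoming flow lines, so the halves of these circles account for all of them. Therefore:

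* There are exactly two cylinders $U_0,U_1$ from $e_v$ to $h_v$. Their classes differ by $t$.
* There are exactly two cylinders $V_0,V_1$ with positive ends $e_v,h_{-v}$. Their classes differ by $r_v$.
* Statement $(*)$ holds for $J_v$.

The same holds with $v$ replaced by $-v$.

*Step 2: the count in the symmetric model.* Give $\widehat N_\gamma$ a generic structure that equals $J_v$ on the end. Let $c'_\gamma$ be the resulting count, taken with the reference chain $V_0-U_0$.

Consider the one-dimensional space of cylinders in $\widehat N_\gamma$ with positive ends $e_v,h_{-v}$. By $(*)$, its boundary consists of $V_0$, $V_1$, and the buildings formed by $U_0$ or $U_1$ above a cylinder counted by $c'_\gamma$. Put $n=\det(v,\gamma)$. Counting boundary points with their classes and using (4), we get
$$(1-\eta t)\,c'_\gamma=\eta''(1-\eta' t^n).$$
The signs $\eta,\eta',\eta''$ come from the symplectization, so they do not depend on $\gamma$.

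Substituting $t=\eta$ gives $\eta'\eta^n=1$. Since $v$ is primitive, $n$ takes every integer value as $\gamma$ varies. Hence $\eta=\eta'=1$, and $c'_\gamma=\eta''[n]_t$.

*Step 3: comparison.* Take a constant $\rho<1$ close to 1 with $\rho f_v<f<\rho^{-1}f_v$. Fix a generic structure on the cobordism $\{\rho f_v\le|p|\le f\}$, and fix reference chains. Let $a_\pm\in\mathbb Z[H_2(T^3)]$ count its cylinders from $h_{\pm v}$ to $h_{\pm v}$. Let $k$ count its cylinders with positive ends $h_v,h_{-v}$.

Stretch the filling along the lower boundary of this cobordism. By $(*)$, no symplectization level appears. Cylinders from $h_{\pm v}$ to $e_{\pm v}$ in the cobordism have index $-1$ and do not exist. Thus
$$c_\gamma(v)=j_\gamma k+j_\gamma(a_+a_-)\,c'_\gamma.\tag{7}$$

Now stack the cobordism $\{f\le|p|\le\rho^{-1}f_v\}$ on top of the first one, and let $a'_\pm$ be its counts. Deform the composite to the $\mathbb R$-invariant symmetric structure. The only breaking during the deformation is an index $-1$ cylinder from $h_{\pm v}$ to $e_{\pm v}$, followed by one of the two cylinders from $e_{\pm v}$ to $h_{\pm v}$. By Step 2, these contribute a multiple of $1-t$.

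Hence $a'_\pm a_\pm$ is a unit in $\mathbb Z[H_2(T^3)]/(1-t)=\mathbb Z[\mathbb Z^2]$. The units of this ring are signed monomials, so
$$a_+a_-=\pm e^G+(1-t)k'$$
for some $G$ and $k'$. Substitute this in (7), and use $(1-t)[n]_t=j_\gamma(1-r_v)$:
$$c_\gamma(v)=\pm j_\gamma(e^G)[n]_t+j_\gamma\big(k+\eta''k'(1-r_v)\big).$$
Change the reference chain by $G$, and order the two orbits so that the leading sign is positive. ∎

## 4. Curves in the complement

An *exceptional sphere* is an embedded holomorphic sphere of square $-1$. Let $\mathcal M(A)$ be the set of holomorphic currents in $\widehat W$ of class $A$ through $z$ that have no exceptional component $E$ with $A\cdot E\le-2$. We impose no condition on their orbit sets.

Call $A$ *bad* if $\widehat W$ contains an exceptional sphere $E$ with $A\cdot E\le-2$. By positivity of intersections, such an $E$ is a component of every current of class $A$. So $\mathcal M(A)$ is empty if $A$ is bad. Otherwise it contains every current of class $A$ through $z$.

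The next lemma extends the index argument for tame cobordisms in [H3, G2] to allow exceptional spheres.

**Lemma 2.** *Let $\mathcal C=\sum m_jC_j\in\mathcal M(A)$ have orbit set $\alpha$. Let $d_j$ be the number of points of $z$ on $C_j$. Then:*

1. *$|\alpha|=0$.*
2. *The $C_j$ are disjoint and embedded, their ends are simply covered, and $\operatorname{ind}C_j=2d_j$.*
3. *If $m_j>1$, then $C_j$ has index zero and is a closed torus or a cylinder.*

*Proof.* Let $Q_{jk}=Q_\tau(C_j,C_k)$ be the relative intersection pairing. In $\widehat W$ we have $I=c_\tau+Q_\tau-e$, where $c_\tau$ and the elliptic multiplicity $e$ are additive. So (F1) gives $Q_{jk}\ge\#(C_j\cap C_k)\ge0$ for $j\ne k$. Also
$$I(\mathcal C)=\sum_jm_jb_j,\qquad b_j=I(C_j)+(m_j-1)Q_{jj}+\sum_{k\ne j}m_kQ_{jk}.$$
Genericity and (F1) give $I(C_j)\ge\operatorname{ind}C_j\ge2d_j$.

Suppose $C_j$ has genus $g$ and $n_h$ hyperbolic ends. Then $\operatorname{ind}C_j=2g-2+n_h+2c_\tau(C_j)$, and so
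$$2Q_{jj}=2I(C_j)-\operatorname{ind}C_j+2g-2+n_h+2e(C_j).\tag{8}$$
Thus $Q_{jj}\ge0$ unless $C_j$ is an exceptional sphere. It follows that $b_j\ge2d_j$ for non-exceptional components. For an exceptional component, $b_j=1+A\cdot C_j\ge0=2d_j$.

By (6),
$$2d-|\alpha|=\sum m_jb_j\ge2\sum m_jd_j\ge2d.$$
All these inequalities are therefore equalities. Hence $|\alpha|=0$ and $I(C_j)=\operatorname{ind}C_j=2d_j$, and $d_j=0$ if $m_j>1$. By (F1), each $C_j$ is embedded with simply covered ends.

A non-exceptional component has $Q_{jk}=0$ for all $k\neq j$, so it is disjoint from the others. If it has $m_j>1$, then also $Q_{jj}=0$. In that case (8) reads $2g+n_h=2$, so it is a torus or a cylinder.

For an exceptional component, $b_j=0$ says that
$$\sum_{k\ne j}m_kQ_{jk}=m_j-1.$$
So an exceptional component of multiplicity one has zero pairing with every other component. Suppose some exceptional component has multiplicity greater than one, and choose such a $C_j$ with $m_j$ least. Then $Q_{jk}>0$ for some $k$ with $m_k<m_j$. The component $C_k$ must be exceptional, so $m_k=1$ by minimality. This is a contradiction. ∎

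**Lemma 3.** *Let $C$ be a regular immersed cylinder of index zero with two positive hyperbolic ends. Then every unbranched cover of $C$ is regular.*

*Proof.* The normal operator of the cover has index zero and $n_0=2$. By (F2), a kernel element is determined by its leading coefficient at one end. The corresponding eigenfunction is pulled back from $C$, because the orbit is positive hyperbolic. So deck transformations fix the leading coefficient, and hence fix the kernel element. It therefore descends to $C$, where it must vanish. ∎

Lemma 4 below shows that $\mathcal M(A)$ is finite. Suppose $\mathcal C\in\mathcal M(A)$ has orbit set $h(v_i)$ in each $Y_i$. The action bound gives $|v_i|<\Lambda/4$. Order its ends compatibly with Proposition 1. The order of the $Y_i$ does not matter, since the ends come in pairs.

Let $w(\mathcal C)$ be the product of Taubes' weights of its closed square-zero tori and the coherent sign of the remaining curve. That curve has no multiple components, by Lemma 2. Define
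$$n_{\mathbf v}(A)=\sum_{\mathcal C}w(\mathcal C)\,e^{[\mathcal C]+\sum_iZ_{v_i}^{(i)}}\in\mathbb Z[H_2(W)],\qquad Z_0=0.$$

## 5. Proof of Theorem A

Fix $\gamma$ and $B\mapsto A$. Let $J_R$ be the structure on $X_\gamma$ with a neck of length $R$ along $Y$.

Let $\overline{\mathcal M}(J_R,B)$ be the space of possibly disconnected stable maps that have class $B$, have no constant connected component, and have image containing $z$. We require the smoothed domain to have Euler characteristic $c_1(B)-B^2$. Equivalently, the total Fredholm index is $B^2+c_1(B)$. Each collection in (F4) gives such a map by taking $m_j$ copies of $C_j$.

### Two vanishing cases

Suppose $Gr_{X_\gamma}(B)\ne0$. Stretching the neck produces a current of class $A$ whose orbit set has action less than $\Lambda$. The class of this orbit set lies in $\bigoplus H_1(T^2)$ and dies in the fillings, so it is zero. Hence $\partial A=0$. This proves the last assertion of Theorem A.

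Next suppose $A$ is bad, because of a sphere $E$. This sphere is $J_R$-holomorphic for large $R$. It is regular, so it persists for a nearby generic structure. Every collection in (F4) has intersection number at least $-1$ with it. Hence both sides of (2) vanish.

From now on $\partial A=0$ and $A$ is not bad.

### The limit buildings

A *rigid building* is a two-level building without nodes of the following form:

* Its top level is a union of unbranched covers whose underlying current lies in $\mathcal M(A)$.
* Its bottom level is a union of unbranched covers of cylinders from the sets $\mathcal N_{\gamma_i}(v_i)$.

The matching of the ends is part of the data.

**Lemma 4.** *If $R_k\to\infty$, every sequence in $\overline{\mathcal M}(J_{R_k},B)$ has a subsequence converging to a rigid building. Moreover, $\mathcal M(A)$ is finite.*

*Proof.* Take an SFT limit. Its top current lies in $\mathcal M(A)$, so its orbit set has $|\alpha|=0$. A symplectization level from $\alpha$ to $\beta$ has $I=-|\beta|\le0$. By (F1), it covers trivial cylinders. Inductively, all breaking orbits cover the orbits $h_{\pm v_i}$, so they have $CZ_\tau=0$.

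Let $u_a$ be the components of the normalized limit. Let $\Sigma_a$ be the punctured domain of $u_a$, and let $\nu_a$ be its number of nodal points. Then
$$2d=\sum_a\big(-\chi(\Sigma_a)+2c_\tau(u_a)+\nu_a\big).$$
The terms are as follows.

* A constant component contributes a positive amount, by stability.
* A top component that covers $C_j$ with degree $m$ and total branching $b$ contributes $m\operatorname{ind}C_j+b+\nu_a$. By Lemma 2, the terms $m\operatorname{ind}C_j$ already sum to $2d$.
* Any other component has $c_\tau=0$ and at least two punctures. Its contribution is nonnegative, and is zero only for a cylinder without nodes.

So there are no nodes, constant components or branch points in the top level, and all lower components are cylinders without nodes. A symplectization level would consist only of trivial cylinders, which stability excludes.

A bottom cylinder is an unbranched cover of a somewhere injective cylinder with ends $h_v^m,h_{-v}^m$. The latter has $\operatorname{ind}=I=0$, so $m=1$ by (F1). The limit is therefore a rigid building.

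For finiteness, parametrize each element of $\mathcal M(A)$ by $m_j$ copies of each $C_j$. These maps have index $2d$, so their Euler characteristic is fixed. The same count shows that a sequence of them subconverges to a single level consisting of unbranched covers. By genericity and Lemma 3, the limit is regular and rigid, hence isolated. ∎

There are finitely many rigid buildings, and all are regular by genericity and Lemma 3. By Lemma 4 and (F3), for large $R$ gluing identifies the rigid buildings of class $B$ with $\overline{\mathcal M}(J_R,B)$. The identification preserves signs and automorphism groups. By Gromov compactness and regularity, it persists for a generic $J'$ sufficiently close to $J_R$. We compute $Gr$ with $J'$.

### Which buildings Taubes' invariant counts

Call a connected component of a rigid building a *piece*. There are three kinds.

**(a) Closed pieces.** These lie in $\widehat W$. They are simple curves or unbranched covers of tori.

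**(b) Pieces with a punctured top component that does not cover an index-zero cylinder.** By Lemma 2, that component has multiplicity one in the whole building. So the piece has no automorphisms, is not repeated, and glues to a somewhere injective curve. All its breaking orbits are simply covered. This holds at the ends of multiplicity-one components, and it propagates along the unbranched covers of cylinders that make up the rest of the piece.

**(c) Necklaces.** These are cyclic chains of covers of index-zero cylinders, alternately top and bottom, all of the same degree. A necklace glues to a torus with $c_1=0$. If the degree exceeds one, simultaneous deck rotation is a nontrivial automorphism.

Generic $J'$ admits no simple sphere with $c_1=0$. So a multiply covered torus with $c_1=0$ covers a torus, and has a nontrivial deck group. In all three cases, then, a piece glues to a simple curve exactly when it has no nontrivial automorphisms.

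Consider a building whose pieces all glue to simple curves. Let $S_j$ be the distinct curves obtained, with multiplicities $m_j$ and singularity counts $\delta_j\geq0$. The adjunction formula and the condition $\chi=c_1(B)-B^2$ give
$$\sum_j(m_j^2-m_j)S_j^2+\sum_{j\ne k}m_jm_k\,S_j\cdot S_k+2\sum_jm_j\delta_j=0.$$
A repeated $S_j$ is a torus with $c_1=0$, so $S_j^2=2\delta_j\ge0$. Hence every term vanishes, and the $S_j$ are disjoint and embedded.

Thus the collections in (F4) correspond exactly to the rigid buildings in which each piece has trivial automorphism group. Closed tori and necklaces may be repeated.

### Weights of necklaces

Call a necklace *primitive* if its automorphism group is trivial. For a primitive necklace $\mathsf n$, let $\mathsf n^k$ be the necklace that runs through $\mathsf n$ cyclically $k$ times.

Take $m$ copies of $\mathsf n$, and choose one neck of $\mathsf n$. Rematch the $m$ copies of this neck by a permutation $\pi\in S_m$. Each $k$-cycle of $\pi$ produces a copy of $\mathsf n^k$. By (F3), the resulting building has sign
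$$\operatorname{sgn}(\pi)\,\epsilon(\mathsf n)^m.\tag{9}$$

**Lemma 5.** *For large $R$, the torus $T$ glued from a primitive necklace $\mathsf n$ has Taubes generating function $1+\epsilon(\mathsf n)x$.*

*Proof.* Let $D$ be its normal operator, so that $\operatorname{sgn}D=\epsilon(\mathsf n)$. Exactly one nonzero class $\iota_0\in H^1(T;\mathbb Z/2)$ vanishes on the neck circle. By uniqueness of gluing, the corresponding double cover is the curve glued from $\mathsf n^2$. Its sign is $-1$ by (9). Its normal operator is $D\oplus D_{\iota_0}$. Hence
$$\operatorname{sgn}D_{\iota_0}=-\epsilon(\mathsf n).$$

Let $\iota$ be one of the other two nonzero classes. Up to an error tending to zero as $R\to\infty$, the operator $D_\iota$ is the linear gluing of the normal operators of the cylinders, each twisted by the Möbius bundle. These twisted operators have index zero, because each cylinder and its double cover do. Twisting negates the linearized return map. So their asymptotic operators are negative hyperbolic, and have odd Conley–Zehnder index.

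At each neck, deform the asymptotic operator through nondegenerate operators to a complex-linear one. This is possible because its index is odd. Extend the deformation over each cylinder, ending at a complex-linear operator. Throughout, each cylinder operator has index zero and $n_0=0$. By (F2), it is invertible.

Linear gluing is uniform over this compact family. So for large $R$ it joins $D_\iota$ to a complex-linear operator through invertible operators. Therefore $\operatorname{sgn}D_\iota=+1$. All these signs persist for $J'$.

If $\epsilon(\mathsf n)=+1$, the generating function is $F_1=1+x$. If $\epsilon(\mathsf n)=-1$, it is $F_0^{-1}=1-x$. ∎

Repeated necklaces therefore have weight zero. We obtain
$$Gr_{X_\gamma}(B)=\sum_{(\mathcal C,\mathcal D)}w(\mathcal C^{\rm cl})\sum_{\substack{b\in\mathcal B(\mathcal C,\mathcal D)\\ \operatorname{Aut}b=1}}\epsilon(b).\tag{10}$$
Here $\mathcal C\in\mathcal M(A)$, and $w(\mathcal C^{\rm cl})$ is Taubes' weight of its closed part. The symbol $\mathcal D$ denotes a multiset of cylinders from the sets $\mathcal N_{\gamma_i}(v_i)$, with the same orbit set as $\mathcal C$ and with $[\mathcal C]+[\mathcal D]=B$. The set $\mathcal B(\mathcal C,\mathcal D)$ consists of the isomorphism classes of buildings obtained by matching the ends of $\mathcal D$ to those of the punctured part of $\mathcal C$. Multiple components are represented by separate degree-one copies.

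### Cancellation

**Lemma 6.** *The inner sum in (10) is zero if some orbit has multiplicity at least two.*

*Proof.* We first show that
$$\sum_{\operatorname{Aut}b=1}\epsilon(b)=\sum_{b\in\mathcal B(\mathcal C,\mathcal D)}\frac{\epsilon(b)}{|\operatorname{Aut}b|}.\tag{11}$$

All components here are simple. So an automorphism of a piece that preserves one component is the identity on it, and then on the whole piece. A reflection of a necklace would either preserve a component or exchange the two levels. Thus the automorphisms of a necklace are rotations. Every necklace is therefore $\mathsf n^k$ for a unique primitive $\mathsf n$, and $\operatorname{Aut}\mathsf n^k=\mathbb Z/k$.

Group the buildings $b$ according to their pieces of kind (b) and the total number $m_{\mathsf n}$ of times each primitive necklace is traversed. Within a group, a building is specified by a cycle type in each $S_{m_{\mathsf n}}$. Its automorphism group is the product of the corresponding centralizers. By (9), the group contributes
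$$\pm\prod_{\mathsf n}\frac1{m_{\mathsf n}!}\sum_{\pi\in S_{m_{\mathsf n}}}\operatorname{sgn}\pi$$
to the right side of (11). This vanishes unless every $m_{\mathsf n}\le1$. In that case the group consists of one building without automorphisms, and every such building arises in this way. This proves (11).

Now label all the components, and let $G$ be the group that permutes identical copies. It acts on the set of matchings $\sigma$ of the ends. Its orbits are the buildings, and its stabilizers are their automorphism groups. So the right side of (11) equals $|G|^{-1}\sum_\sigma\epsilon(\sigma)$.

If an orbit is repeated, fix two top ends at that orbit. Exchanging their partners is an involution on the matchings. It reverses $\epsilon$ by (F3), so the sum is zero. ∎

By (5) and Lemma 6, only the orbit sets $(h(v_1),\dots,h(v_\ell))$ survive in (10). For these, $\mathcal D$ consists of one cylinder $D_i\in\mathcal N_{\gamma_i}(v_i)$ for each $v_i\ne0$. The matching is unique, and the contribution is $w(\mathcal C)\prod\epsilon(D_i)$. The homology class is
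$$B=j_\gamma\Big([\mathcal C]+\sum Z^{(i)}_{v_i}\Big)+\sum\big([D_i]-Z^{(i)}_{v_i}\big).$$
Multiply (10) by $e^B$, sum over $B\mapsto A$, and apply Proposition 1. This gives (2) and proves Theorem A. ∎

## 6. The invariants

### Proof of Theorem B

Use the data of [HS]. Their computation gives the following below the action cutoff; see [HS, §1.3 and §11].

* There are no generators of negative degree. The generators of degree zero are $\varnothing$ and the $h(v)$.
* The generators of degree one are the $e_vh_{-v}$, which are cycles, and the triangles $h_ah_bh_c$ with $a+b+c=0$ and $|\det(a,b)|=1$.
* The boundary of a triangle is $\pm h(a)\pm h(b)\pm h(c)$.

The group $ECH_0$ is free on $\varnothing$, $h(1,0)$ and $h(0,1)$.

In particular, every chain of degree zero is a cycle. Every primitive vector of length greater than one is a sum of two shorter vectors forming a basis. So the generators with $|v|<\Lambda/4$, modulo the triangle relations among them, already present $ECH_0$.

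Define $\Phi(\varnothing)=1$, and
$$\Phi(h(v))(\gamma)=c_\gamma(v)\big|_{t=1}=\det(v,\gamma)+\bar\kappa_v,$$
where $\bar\kappa_v$ is the sum of the coefficients of $\kappa_v$. We check that $\Phi$ kills the boundary of each such triangle.

Consider the one-dimensional space of pairs of pants in $\widehat N_\gamma$ with positive ends $h_a,h_b,h_c$. There are no planes or spheres. So, by Euler characteristic, a limit consists of one pair of pants and some cylinders, without nodes.

Suppose the limit is broken. By (F1), its top level has $I=1$, and its negative orbit set $\beta$ has $|\beta|=0$. All ends of this level are hyperbolic and its index is one. It therefore consists of the pair of pants and some trivial cylinders.

Two trivial cylinders would put two non-parallel orbits in $\beta$, contradicting (5). With none, $\beta=\varnothing$. With one, say over $h_a$, we have $\beta=h_ah_{-a}$. By $(*)$, the rest of the building is then a single cylinder in $\widehat N_\gamma$.

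These top levels are exactly the currents counted by the ECH differential. Counting the boundary of the moduli space gives $\Phi(\partial(h_ah_bh_c))(\gamma)=0$.

Thus $\Phi$ descends to $ECH_0$. It sends the basis $\varnothing,h(1,0),h(0,1)$ to a basis of $\mathrm{Aff}$, so it is an isomorphism. Summing the coefficients in (2) gives
$$\big(\Phi^{\otimes\ell}Gr_L(A)\big)(\gamma)=Gr_{X_\gamma}(A).$$
A deformation of $(\omega,L)$ induces a symplectic deformation of each $X_\gamma$, so invariance follows from (F4). Formula (1) is the case $\ell=1$, in the coordinates
$$F\mapsto\big(F(1,0)-F(0,0),\ F(0,1)-F(0,0),\ F(0,0)\big)$$
on $\mathrm{Aff}$. ∎

### Proof of Theorem C

Multiply (2) by $\prod(1-j_\gamma t_i)$ and use (4). This gives the stated identity. By (F4), the difference $P$ of two values of $\mathcal G_L(A)$ then satisfies $j_\gamma P=0$ for all $\gamma$. Suppose its image $\bar P$ modulo torsion is nonzero.

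Choose a homomorphism $\chi:H_2(W)\to\mathbb Z$ that is injective on the support of $\bar P$ and nonzero on each $t_i$. Choose a prime $p$ so large that both properties hold modulo $p$. Since $\chi(t_i)$ is invertible modulo $p$, there are $\gamma_i\in\mathbb Z^2$ with
$$\chi(r_v^{(i)})\equiv\det(v,\gamma_i)\,\chi(t_i)\pmod p\qquad\text{for all }v.$$

By Mayer–Vietoris and (4), the kernel of $H_2(W)\to H_2(X_\gamma)$ is generated, in additive notation, by the classes $r_v^{(i)}-\det(v,\gamma_i)t_i$. So $\chi\bmod p$ factors through the image of this map. Since $j_\gamma P=0$, the image of $\bar P$ in $\mathbb Z[\mathbb Z/p]$ is zero. This contradicts injectivity on the support. ∎

### Comparison with Seiberg–Witten theory

Let $\ell=1$, and let $\mathfrak s_A$ be the spin-c structure on $W$ corresponding to $A$. Gerig also defines an integral monopole class $SW_L(\mathfrak s_A)$ in a group isomorphic to $\mathbb Z^3$. Pairing with the fillings identifies that group with $\mathrm{Aff}$. It sends the class to the function $\gamma\mapsto SW_{X_\gamma}(\mathfrak s_A)$, where the invariant is summed over extensions of $\mathfrak s_A$ [G1, §7].

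**Corollary 7.** *Suppose $b^+(X_\gamma)>1$ for all $\gamma$. For one of the two homology orientations of $W$, we have $Gr_L(A)=SW_L(\mathfrak s_A)$ in $\mathrm{Aff}$ for every $A$ with $\partial A=0$.*

*Proof.* By Taubes' theorem [T2], $SW_{X_\gamma}(\mathfrak s_A)=\epsilon_\gamma\,Gr_{X_\gamma}(A)$. The sign $\epsilon_\gamma$ compares two homology orientations and does not depend on $A$.

All classes restricting to $A=0$ have area zero, so $Gr_{X_\gamma}(0)=1$. Thus $\gamma\mapsto\epsilon_\gamma$ is an affine function with values $\pm1$, and it is constant. Choose the orientation that makes it $+1$, and apply Theorem B. ∎

This comparison is in filling coordinates. It makes no claim about signs in Taubes' chain-level isomorphism between ECH and monopole Floer cohomology.

### The refinements carry more information

Let $M$ be the mapping torus of an area-preserving surface diffeomorphism $\varphi$, with $H_1(M)=\mathbb Z$. Let $X=S^1\times M$ and $L=S^1\times c$, where $c$ is a simple closed curve in a fiber. Surgery along $nc$ composes $\varphi$ with the $n$th power of a Dehn twist about $c$ [ADK, §2.1].

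Let $A$ be the class of $S^1$ times a section disjoint from $c$. Then $Gr_{X_{nc}}(A)$ is the Lefschetz number of the new monodromy [IP2]. So (3) gives
$$\sum_v\bar n_v(A)\det(v,c)=\pm\,c\cdot\varphi_*c.$$
Take genus two, $\varphi_*=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^{\oplus2}$ and $[c]=(1,0,k,0)$. The right side is then $\pm(1+k^2)$. For odd $k$, these counts are unbounded and all vanish modulo 2.

The twisted class records more already for $A=0$. There $Gr_L(0)$ is always the class of the empty set. By contrast, $\mathcal G_L(0)=\prod(1-t_i)$ depends on the classes of the Lagrangian push-offs in $H_2(W)$.
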